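# Two-term asymptotics in the perfect conductivity problem for the $p$-Laplace equation and system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong, Yang and Zhu found the leading term of the field between two nearly touching perfect conductors in a power-law medium. Their spatial remainder has an unspecified exponent, and their leading coefficient converges at an unspecified rate. We obtain the optimal exponent, identify the next singular term of the field, and compute the second term of the potential difference. For $n=2$, $p=3/2$, this term is a universal triple logarithm. The field estimate and the convergence rates also hold for the $p$-Laplace system, which answers a question of those authors.

## 1. Introduction

### 1.1 Setting

Let $n\ge2$, $m\ge1$ and $1<p<\infty$. Write $A(P)=|P|^{p-2}P$ for vectors and matrices. Let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain, and let $D_1,D_2\Subset\Omega$ be $C^2$ domains whose closures meet only at $0$. Put $G=\Omega\setminus\overline{D_1\cup D_2}$.

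As in [1], $\partial D_i$ contains the graph of a $C^2$ function $h_i$ over $|x'|<1$, the region between the graphs lies in $G$, and
$$h_i(0)=0,\quad Dh_i(0)=0,\quad \|h_i\|_{C^2}\le c_2,\quad h:=h_1-h_2\ge c_1|x'|^2 .$$
For small $\varepsilon\ge0$, let $D_1^\varepsilon=D_1+\frac\varepsilon2e_n$ and $D_2^\varepsilon=D_2-\frac\varepsilon2e_n$. Set
$$\delta=\varepsilon+h,\qquad N_r^\varepsilon=\{|x'|<r,\ h_2-\tfrac\varepsilon2<x_n<h_1+\tfrac\varepsilon2\},\qquad v_\varepsilon=\frac{x_n-\frac12(h_1+h_2)}{\delta}.$$
We abbreviate $N^\varepsilon=N^\varepsilon_{1/2}$, $N_r=N_r^0$ and $N=N_{1/2}$.

Given $\varphi\in C^2(\partial\Omega;\mathbb R^m)$, let $u_\varepsilon$ minimize $\int_\Omega|Du|^p$ among maps that equal $\varphi$ on $\partial\Omega$ and are constant on each $D_i^\varepsilon$. The potential difference is $T_\varepsilon=u_\varepsilon|_{D_1^\varepsilon}-u_\varepsilon|_{D_2^\varepsilon}$. Define
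$$\sigma=p-\frac{n+1}2,\qquad a_\varepsilon=\int_{|x'|<1/2}\delta^{1-p}dx',\qquad H=D^2h(0),\qquad k=\frac{(2\pi)^{(n-1)/2}}{\sqrt{\det H}\,\Gamma(p-1)}.$$
Comparison with a fixed competitor and Jensen's inequality on vertical segments give
$$a_\varepsilon|T_\varepsilon|^p\le\|Du_\varepsilon\|_p^p\le C\|\varphi\|_{C^1}^p. \tag{1.1}$$

If $\sigma\ge0$, then $a_0=\infty$, so $T_0=0$. In this case $a_\varepsilon\sim K^{-1}\Theta^{1-p}$, where
$$\Theta=\varepsilon^{\sigma/(p-1)},\ K^{-1}=k\Gamma(\sigma)\quad(\sigma>0);\qquad \Theta=|\ln\varepsilon|^{-1/(p-1)},\ K^{-1}=k\quad(\sigma=0).$$
If $\sigma<0$, put $\rho_\varepsilon=a_0-a_\varepsilon$. Then
$$\rho_\varepsilon\sim k|\Gamma(\sigma)|\varepsilon^{-\sigma}\ \ (-1<\sigma<0),\qquad \rho_\varepsilon\sim k\varepsilon|\ln\varepsilon|\ \ (\sigma=-1),\qquad \rho_\varepsilon\simeq\varepsilon\ \ (\sigma<-1). \tag{1.2}$$
Here $\sim$ means that the ratio tends to $1$, and $\simeq$ means two-sided bounds. These integrals are evaluated in Section 8.

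Fix a scalar function $\zeta$ with compact support in $\Omega$, Lipschitz outside every neighbourhood of $0$, such that $\zeta=\frac12$ on $D_1$, $\zeta=-\frac12$ on $D_2$, and $\zeta=v_0$ in $N$. Put
$$\mathcal F=-\int_GA(Du_0)D\zeta\,dx\in\mathbb R^m .$$
The integral converges by Theorem 1 below. Integration by parts identifies it with the flux of $u_0$ through $\partial D_1$ used in [1]. If $\sigma<0$, then $\zeta\in W_0^{1,p}(\Omega)$, so $\mathcal F=0$.

### 1.2 Previous results

The blow-up rates are due to Gorb–Novikov [4] and Ciraolo–Sciammetta [5]. For $m=1$, Dong, Yang and Zhu [1, Theorem 1.1] proved that in $N^\varepsilon_{1/4}$,
$$Du_\varepsilon=\frac{T_\varepsilon}{\delta}e_n+O\big(|T_\varepsilon|\delta^{\beta/2-1}+e^{-c/\sqrt\delta}\big),\qquad 
T_\varepsilon=\begin{cases}\Theta\,(t_*+f_0(\varepsilon)),&\sigma\ge0,\\ T_0+g_0(\varepsilon),&\sigma<0,\end{cases} \tag{1.3}$$
where $A(t_*)=K\mathcal F$. The exponent $\beta\in(0,1)$ is unspecified, and $f_0,g_0\to0$ without a rate.

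Dong and Xu [2] treated partially flat and $C^{1,\gamma}$ inclusions, with remainders of the same kind. To my knowledge, (1.3) is still the most precise result for $p\ne2$; see the 2026 survey [3, §2.3]. Its proof uses the maximum principle, and the extension to systems is left open in [1, Remark 2.3] and [3, §2.3].

For $p=2$, superposition gives finer results [6, 7, 8]. No novelty is claimed here for $p=2$.

### 1.3 New results

**Theorem 1 (the field).** *Let $0\le\varepsilon<1$. Suppose $u\in W^{1,p}(N_1^\varepsilon;\mathbb R^m)$ solves $\operatorname{div}A(Du)=0$ and equals constants $U_1,U_2$ on the upper and lower graphs. Put $T=U_1-U_2$. Then for $x\in N^\varepsilon$,*
$$|Du(x)-T\otimes Dv_\varepsilon(x)|\le C|T|+Ce^{-c/\sqrt{\delta(x')}}\|Du\|_{L^p(N_1^\varepsilon)},$$
*where $C,c>0$ depend only on $n,m,p,c_1,c_2$. For every sufficiently small $\theta>0$, the norm may be restricted to $\{y:|y'-x'|<\theta\sqrt{\delta(x')}\}$, with $C,c$ then depending also on $\theta$.*

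Thus (1.3) holds with $\beta=1$, and its vertical component holds with $\beta=2$. The exponent $\beta=1$ is optimal whenever the leading coefficient is nonzero. Indeed, the horizontal gradient $D'v_\varepsilon$ changes by $-Dh/\delta$ across the gap, and this has size $\delta^{-1/2}$ at $|x'|=\sqrt\varepsilon$.

The second term of $T_\varepsilon$ involves the linearization at $u_0$. Let $Y$ consist of the maps $\psi:\Omega\to\mathbb R^m$ that are $W^{1,p}$ away from $0$, vanish on $\partial\Omega$, and equal constants $\psi_i$ on $D_i$. Put
$$[\psi]=\psi_1-\psi_2,\qquad \psi^\flat=\tfrac12(\psi_1+\psi_2)+[\psi]\zeta,\qquad X=\{\psi\in Y:\psi=\psi^\flat\text{ near }0\},$$
$$\mathbb B=DA(Du_0),\qquad Q(\psi)=\int_G\mathbb BD\psi:D\psi\,dx .$$
If $p<2$, then at points where $Du_0=0$ the integrand is $0$ if $D\psi=0$ and $+\infty$ otherwise. We make no assumption on the critical set of $u_0$. In the cases where they are used below, the formulas
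$$\Lambda S\cdot S=\inf_{\psi\in X,\ [\psi]=S}Q(\psi),\qquad \mathcal LS\cdot S=\sup_{\psi\in X}\big(2S\cdot[\psi]-Q(\psi)\big)$$
define symmetric nonnegative $m\times m$ matrices.

**Theorem 2.** *Let $\sigma\ge0$. Put $\ell=|\ln\Theta|^{2\sigma}$ if $\sigma>0$, and $\ell=\ln|\ln\Theta|$ if $\sigma=0$. Then $|T_\varepsilon|\le C\Theta$, and the following hold.*

*(a) If $p>2$, then*
$$a_\varepsilon A(T_\varepsilon)+\Lambda T_\varepsilon=\mathcal F+o(\Theta),\qquad \|Du_0\|_p^p\,\Lambda S\cdot S\ge(p-1)(\mathcal F\cdot S)^2 .$$

*(b) If $p\le2$, then $|a_\varepsilon A(T_\varepsilon)-\mathcal F|\le C\ell/a_\varepsilon$.*

*(c) Let $p<2$, which forces $n=2$. Suppose $m=1$, $G$ is connected and $\mathcal F\neq0$. Then*
$$a_\varepsilon A(T_\varepsilon)=\mathcal F\Big(1+(\gamma+o(1))\frac{\ell}{a_\varepsilon}\Big),\qquad
\gamma=\begin{cases}\big(\frac2H\big)^{p-1}\dfrac{\lambda_+^{3-2p}+\lambda_-^{3-2p}}{2p-3},&p>\frac32,\\[2mm] 2\sqrt{2/H},&p=\frac32.\end{cases}$$
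*Here $\lambda_\pm$ are the decay rates of $Du_0$ in the two cusps. They are positive integer multiples of $\pi p/((p-1)H)$; see Lemma 8.*

**Theorem 3.** *Let $\sigma<0$ and $T_0\ne0$. If $\sigma\ge-1$, then*
$$T_\varepsilon=T_0+\rho_\varepsilon\,\mathcal LA(T_0)+o(\rho_\varepsilon).$$
*If $\sigma<-1$, then $(T_\varepsilon-T_0)/\varepsilon$ has a finite limit, determined by (5.3).*

*The matrix $\mathcal L$ is positive definite in each of the following cases:*

1. *$p\ge2$;*
2. *$m=1$, $n=2$ and $G$ is connected;*
3. *$m=1$ and one of the values $u_0|_{D_i}$ is not a critical value of $\varphi$.*

**Theorem 4.** *Suppose $T_0=0$ and $\mathcal F=0$. If $m=1$, or $p\le2$, or $n\le3$, then $|T_\varepsilon|\le C\varepsilon$, and $Du_\varepsilon$ is bounded in $N^\varepsilon$ uniformly in $\varepsilon$. In the remaining case, $a_\varepsilon|T_\varepsilon|^p\le C\varepsilon^2$.*

So for the scalar problem, the field in the neck blows up if and only if the leading coefficient in (1.3) is nonzero.

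**Corollary 5.** *Let $m=1$, let $G$ be connected, and suppose the leading coefficient in (1.3) is nonzero. If $\sigma\ge0$, assume $h\in C^4$ near $0$. Then:*

| Range | Remainder in (1.3) |
|---|---|
| $p>2$, $p\ge\frac{n+1}2$ | $f_0\sim-\dfrac{\Lambda t_*^2}{(p-1)\mathcal F}\,\Theta$, with $\Lambda>0$ |
| $n=2$, $\frac32<p<2$ | $f_0\sim\dfrac{K\gamma t_*}{p-1}\,\varepsilon^{p-3/2}\big(\ln\frac1\Theta\big)^{2p-3}$ |
| $n=2$, $p=\frac32$ | $f_0\sim4t_*\dfrac{\ln\ln\ln(1/\varepsilon)}{\ln(1/\varepsilon)}$ |
| $\frac{n-1}2\le p<\frac{n+1}2$ | $g_0=(\mathcal LA(T_0)+o(1))\rho_\varepsilon$ |
| $p<\frac{n-1}2$ | $g_0/\varepsilon$ converges |

The example in [1, Proposition 1.4] satisfies these hypotheses. When $\sigma<0$ it also falls under case 3 of Theorem 3, by Hopf's lemma. Hence the rates in the first four rows are attained. I do not prove that the limit in the last row is nonzero, nor that Theorem 2(b) is sharp for general vector data.

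Throughout, constants are independent of $\varepsilon$. Outside Theorem 1 they may depend on the domains and on $\varphi$.

## 2. Proof of Theorem 1

We use the shifted functions familiar from the analysis of the $p$-Laplacian [13]:
$$\phi_a(t)=(a+t)^{p-2}t^2\qquad(a,t\ge0).$$
The function $\phi_a$ is convex, $\phi_a(2t)\le C\phi_a(t)$, and $\phi_a(t)/t$ is increasing. It is standard that
$$A(P+Z)-A(P)=\Big(\int_0^1DA(P+tZ)\,dt\Big)Z, \tag{2.1}$$
where the operator in parentheses is symmetric with eigenvalues $\simeq(|P|+|Z|)^{p-2}$.

For $\kappa\in(0,1)$, $s,\nu\ge0$ and $q=\max\{2,p/(p-1)\}$, we have
$$(a+t)^{p-2}ts\le\kappa\phi_a(t)+C_\kappa\phi_a(s), \tag{2.2}$$
$$\nu a^{p-1}t\le\kappa\phi_a(t)+C_\kappa(\nu^2+\nu^q)a^p,\qquad t^p\le C(a^p+\phi_a(t)). \tag{2.3}$$
For (2.2), distinguish $s\le\kappa t$ from $t<s/\kappa$. For (2.3), distinguish $t\le a$ from $t>a$ and use Young's inequality.

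We also use the following classical estimate.

**(R)** *If $\operatorname{div}A(Du)=0$ in $B_2\cap U$, where $\partial U$ is $C^2$, and $u$ is constant on $B_2\cap\partial U$, then $\|Du\|_{C^\alpha(B_1\cap U)}\le C\|Du\|_{L^p(B_2\cap U)}$ for some $\alpha>0$.*

See [9] for equations and [10, 11, 12] for systems. Only constant boundary values are needed.

Subtracting $Tv_\varepsilon$ and using energy decay along the neck are ideas from the linear theory; see [6].

**Step 1: the approximate solution.** Fix $x_0\in N^\varepsilon$ and write $v=v_\varepsilon$. Put
$$d=\delta(x_0'),\quad a=|T|/d,\quad \mathcal S=N_1^\varepsilon\cap\{|x'-x_0'|<\theta\sqrt d\},\quad M=\|Du\|_{L^p(\mathcal S)}.$$
Since $|D\sqrt\delta|\le C$, for small $\theta$ we have $\theta\sqrt d\le\frac14$ and $d/2\le\delta\le2d$ on $\mathcal S$. Differentiating $\delta v=x_n-\frac12(h_1+h_2)$ gives
$$\partial_nv=\frac1\delta,\quad |D'v|\le\frac{C|x'|}\delta,\quad |D'^2v|\le\frac C\delta,\quad |D'\partial_nv|\le\frac C{\delta^{3/2}},\quad\partial_n^2v=0.$$
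Hence $|\Delta v|+|D^2v(Dv,Dv)|/|Dv|^2\le C/\delta$, and so $|\Delta_pv|\le C\delta^{1-p}$.

Let $\bar u=\frac12(U_1+U_2)+Tv$ and $z=u-\bar u$. Then $z$ vanishes on both graphs, and in $\mathcal S$,
$$a/2\le|D\bar u|\le Ca,\qquad \big|\operatorname{div}\big(A(D\bar u+Dz)-A(D\bar u)\big)\big|\le Ca^{p-1}. \tag{2.4}$$

**Step 2: a weighted energy estimate.** Let $E=e^{-\kappa|x'-x_0'|/d}$ and $E_0=e^{-\kappa\theta/\sqrt d}$. Testing (2.4) with $(E-E_0)z\in W_0^{1,p}(\mathcal S)$ gives
$$\int_{\mathcal S}(E-E_0)\phi_a(|Dz|)\le C\int_{\mathcal S}E\Big(\kappa(a+|Dz|)^{p-2}|Dz|+d\,a^{p-1}\Big)\frac{|z|}d .$$
By Jensen's inequality, $\int\phi_a(|z|/d)\,dx_n\le C\int\phi_a(|Dz|)\,dx_n$ on each vertical segment. Apply (2.2) and (2.3), and fix $\kappa$ small enough to absorb. This gives
$$\int_{\mathcal S}E\phi_a(|Dz|)\le Ca^pd^2\int_{\mathcal S}E+CE_0\int_{\mathcal S}\phi_a(|Dz|).$$
Here $\int_{\mathcal S}E\le Cd^n$. Jensen's inequality also gives $\int_{\mathcal S}a^p\le CM^p$, so the last integral is at most $CM^p$.

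Let $\mathcal S_j=\mathcal S\cap\{|x'-x_0'|<jc_0d\}$, where $c_0$ is a constant such that $3c_0d\le\theta\sqrt d$. With $M_0=(E_0d^{-n})^{1/p}M$, we have shown
$$d^{-n}\int_{\mathcal S_3}\phi_a(|Dz|)\le C(a^pd^2+M_0^p). \tag{2.5}$$

**Step 3: the pointwise bound.** After dilation by $1/d$, the sets $\mathcal S_j$ have unit size and uniformly $C^2$ top and bottom. By (2.3), (2.5) and (R),
$$\sup_{\mathcal S_2}|Dz|+d^\alpha[Dz]_{C^\alpha(\mathcal S_2)}\le C(a+M_0). \tag{2.6}$$
Let $\tau>0$ be a small constant. If $d\ge\tau$ or $M_0\ge\tau a$, then (2.6) gives $|Dz(x_0)|\le C_\tau(|T|+M_0)$.

Otherwise, the mean of $\phi_1(|Dz|/a)$ over $\mathcal S_3$ is at most $C(\tau^2+\tau^p)$, and $Dz/a$ has bounded rescaled Hölder norm. For $\tau$ small this forces $|Dz|\le a/4$ in $\mathcal S_2$.

By (2.1) and (2.4), after division by $a^{p-2}$, the map $z$ then solves a uniformly elliptic linear system in divergence form. Its coefficients have bounded rescaled $C^\alpha$ norm, and its right-hand side is $O(a)$. The boundary Schauder estimate and (2.5) give
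$$|Dz(x_0)|\le C\Big(d^{-n}\int_{\mathcal S_2}|Dz|^2\Big)^{1/2}+Cda\le C|T|+Ca^{1-p/2}M_0^{p/2}.$$
The last product is at most $M_0$ if $p\ge2$, and at most $|T|+d^{1-2/p}M_0$ if $p<2$. Negative powers of $d$ are absorbed by the exponential. ∎

## 3. Transfer to the touching configuration

Define $\Phi(x)=x+\varepsilon\zeta(x)e_n$. Its Jacobian $J=1+\varepsilon\partial_n\zeta$ equals $\delta/h$ in $N$ and is $1+O(\varepsilon)$ elsewhere. Thus $\Phi$ is increasing on vertical lines. It is a locally bi-Lipschitz map of $\Omega\setminus\{0\}$ onto $\Omega$ minus the segment $\{0'\}\times[-\frac\varepsilon2,\frac\varepsilon2]$. It maps $D_i$ onto $D_i^\varepsilon$, and $v_\varepsilon\circ\Phi=\zeta$ in $N$.

Write $d\mu=J\,dx$ and $g=1+|D\zeta|$. Denote the transported gradient by
$$\nabla\psi:=D(\psi\circ\Phi^{-1})\circ\Phi=D\psi-\varepsilon J^{-1}\partial_n\psi\otimes D\zeta .$$
Then $D\psi=\nabla\psi+\varepsilon(\nabla\psi\,e_n)\otimes D\zeta$. Since $\varepsilon|D\zeta|\le CJ$, we have $|\nabla\psi|\le C|D\psi|$ and $|D\psi|\le CJ|\nabla\psi|$. On each vertical segment of $N$,
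$$\int J\,dx_n=\delta,\quad \int\nabla\psi\,e_n\,J\,dx_n=[\psi],\quad \delta\nabla\zeta=hD\zeta=e_n+O(|x'|),\quad |\nabla\zeta|^p=\delta^{-p}(1+O(\delta)). \tag{3.1}$$

From now on write $T=T_\varepsilon$ and
$$w=u_\varepsilon\circ\Phi-u_0,\quad \xi=\nabla u_0,\quad\eta=\nabla w,\quad\Sigma=A(\xi+\eta)-A(\xi),\quad \mathcal E(U)=\int_U\phi_{|\xi|}(|\eta|)\,d\mu .$$
Then $w\in Y$ and $[w]=T-T_0$. By Theorem 1 and (1.1), in $N$,
$$|\xi+\eta-T\otimes\nabla\zeta|\le C|T|+Ce^{-c/\sqrt\delta},\qquad |Du_0-T_0\otimes D\zeta|\le C|T_0|+Ce^{-c/|x'|}. \tag{3.2}$$
In particular, $u_0=\mathrm{const}+T_0\zeta+z_0$ in $N$, with $|Dz_0|\le C$ and $|z_0|\le Ch$.

For small $t$ we define a truncation $\Pi_t:Y\to X$. Take a smooth $\chi$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Put $\Pi_t\psi=\psi^\flat+\chi(|x'|/t)(\psi-\psi^\flat)$ in $N_{2t}$, and $\Pi_t\psi=\psi$ elsewhere. On each vertical segment of $N$, the Cauchy–Schwarz and Poincaré inequalities give
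$$\frac{|[\psi]|^2}h+\int|D\Pi_t\psi|^2dx_n\le C\int|D\psi|^2dx_n . \tag{3.3}$$

**The basic identity.** For $\psi\in X$ and for $\psi=w$, we claim that
$$\int_G\Sigma:\nabla\psi\,d\mu=\mathcal F\cdot[\psi]+\int_GR:\nabla\psi\,d\mu, \tag{3.4}$$
where
$$R=J^{-1}\big(A(Du_0)+\varepsilon(A(Du_0)D\zeta)\otimes e_n\big)-A(\xi).$$

First, $\psi\circ\Phi^{-1}$ extends as a Lipschitz map across the omitted segment. For $\psi=w$ this follows from (3.2) and the bounds on $z_0$. It is therefore an admissible variation of $u_\varepsilon$, and $\int_G A(\xi+\eta):\nabla\psi\,d\mu=0$.

Second,
$$\int_GA(Du_0):D\psi\,dx=-\mathcal F\cdot[\psi]. \tag{3.5}$$
For $\psi\in X$ this holds because $\psi-[\psi]\zeta$ is an admissible variation of $u_0$. For $w$, apply it to $\Pi_tw$ and let $t\to0$. Dominated convergence applies, since $|D\Pi_tw|\le C/h$ in $N$ and $|Du_0|^{p-1}/h\in L^1(N)$ by (3.2). Subtracting the two identities gives (3.4).

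**Bounds on $R$.** Since $|J-1|\le\varepsilon g$ and $|\xi-Du_0|\le C\min\{1,\varepsilon g\}|Du_0|$,
$$|R|\le C\varepsilon g|Du_0|^{p-1}\le C\varepsilon g^p|\xi|^{p-1}. \tag{3.6}$$
If $T_0=0$, the exponential decay in (3.2) absorbs every power of $g$. In that case (2.3) gives, for every measurable $U\subset G$,
$$\int_G|R|g\,d\mu\le C\varepsilon,\qquad\int_U|R||\eta|\,d\mu\le\kappa\,\mathcal E(U)+C_\kappa\varepsilon^2 . \tag{3.7}$$

## 4. Rates of convergence

### 4.1 The case $\sigma\ge0$

Put $b_\varepsilon=\int_{|x'|<1/2}\delta^{2-p}dx'$ and $\omega=\Theta^{p-1}b_\varepsilon$. For $\sigma<1$, $\sigma=1$ and $\sigma>1$, the quantity $b_\varepsilon$ is comparable to $1$, $|\ln\varepsilon|$ and $\varepsilon^{1-\sigma}$ respectively. Hence $b_\varepsilon=o(a_\varepsilon)$, and
$$\varepsilon\le C\min\{\omega,\Theta\},\qquad\omega=o(\Theta)\ \text{ if }p>2,\qquad\omega\simeq\Theta^{p-1}\ \text{ if }p\le2. \tag{4.1}$$

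By (2.1) and (3.2), in $N$,
$$|A(\xi+\eta)-A(T\otimes\nabla\zeta)|\le C|T|^{p-1}\delta^{2-p}+C .$$
Insert this into $\int_GA(\xi+\eta)\nabla\zeta\,d\mu=0$, using (3.1) in $N$ and (1.1) outside $N$. We get $a_\varepsilon|T|^{p-1}\le C+Cb_\varepsilon|T|^{p-1}$. Thus $|T|\le C\Theta$.

**Lemma 6.** *Let $I'\subset\{|x'|<\frac12\}$ be open, $I=\{x\in N:x'\in I'\}$ and $U=G\setminus I$. Suppose*
$$|\xi|+|\eta-T\otimes\nabla\zeta|\le C_0\Theta\quad\text{on }I. \tag{4.2}$$
*Put $a(I)=\int_{I'}\delta^{1-p}dx'$ and $\mathcal Z=\int_U\phi_{|\xi|}(\Theta|\nabla\zeta|)\,d\mu$. Then*
$$\Big|\int_I\Sigma\nabla\zeta\,d\mu-a(I)A(T)\Big|\le C'\omega, \tag{4.3}$$
$$\mathcal E(U)\le C\mathcal Z+C'\Theta\omega,\qquad|\mathcal F-a(I)A(T)|\le C\mathcal Z/\Theta+C'\omega . \tag{4.4}$$
*The constants are independent of $I$, and only $C'$ depends on $C_0$.*

*Proof.* On $I$, (2.1) and (4.2) give
$$|\Sigma-A(T\otimes\nabla\zeta)|\le C'\Theta^{p-1}(1+\delta^{2-p}).$$
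Together with (3.1), this proves (4.3).

Use (3.4) with $w-T\zeta$, which has zero jump. On $I$ we have $|\Sigma|\le C'(\Theta/\delta)^{p-1}$, so $I$ contributes at most $C'\Theta\omega$ to the left side. By (2.1) and (2.2), $U$ contributes at least $c\,\mathcal E(U)-C\mathcal Z$. By (3.7), the right side is at most $\kappa\mathcal E(U)+C_\kappa\varepsilon^2+C'\varepsilon\Theta$. In view of (4.1), this proves the bound on $\mathcal E(U)$.

Finally, use (3.4) with $S\zeta$ for $S\in\mathbb R^m$. Combine (4.3) and (3.7) with
$$\Theta\int_U|\Sigma||\nabla\zeta|\,d\mu\le C(\mathcal E(U)+\mathcal Z),$$
which follows from (2.2). ∎

Let $L=|\ln\Theta|$ and $r=c_*/L$. Note that $\sqrt\varepsilon=o(r)$. If $c_*$ is small, the exponentials in (3.2) are at most $\Theta$ on $N_{2r}$, so (4.2) holds there. Take $I=N_r$. Then
$$a_\varepsilon-a(I)\le C\ell,\qquad\int_U|\nabla\zeta|^pd\mu\le C\ell . \tag{4.5}$$

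If $p\le2$, then $\phi_a(t)\le t^p$, so $\mathcal Z\le C\Theta^p\ell$. Lemma 6 now proves **Theorem 2(b)**, and also
$$\mathcal E(G\setminus N_r)\le C\Theta^p\ell\qquad(p\le2). \tag{4.6}$$
If $p>2$, then $\phi_a(t)\le C(a^{p-2}t^2+t^p)$. The exponential decay of $\xi$ gives $\mathcal Z\le C\Theta^2+C\Theta^p\ell\le C\Theta^2$. Hence
$$\mathcal E(G\setminus N_r)\le C\Theta^2,\qquad|\mathcal F-a_\varepsilon A(T)|\le C\Theta\qquad(p>2). \tag{4.7}$$

### 4.2 The case $\sigma<0$, $T_0\ne0$

In $N$, put $P=hDu_0=T_0\otimes e_n+O(|x'|)$. A direct computation gives
$$\delta\xi=P+\varepsilon(Dz_0-\partial_nz_0\otimes hD\zeta)=P+O(\varepsilon).$$
By this and (3.2), we can fix $r_0>0$ such that, in $N_{r_0}$,
$$|Du_0|\simeq h^{-1},\qquad|\xi|\simeq\delta^{-1},\qquad|\eta|\le C|[w]|/\delta+C\le C|\xi| . \tag{4.8}$$
In $N_{r_0}$ the residual is
$$R=h^{1-p}\Big(\frac h\delta A(P)+\frac\varepsilon\delta\big(A(P)hD\zeta\big)\otimes e_n\Big)-\delta^{1-p}A(\delta\xi).$$
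Both $A(P)$ and $(A(P)hD\zeta)\otimes e_n$ equal $A(T_0)\otimes e_n+O(|x'|)$. Also $A(\delta\xi)=A(P)+O(\varepsilon)$ and $h^{1-p}-\delta^{1-p}\simeq\varepsilon h^{1-p}/\delta$. Therefore
$$R=\mathbf 1_{N_{r_0}}(h^{1-p}-\delta^{1-p})A(T_0)\otimes e_n+R_1,\qquad
|R_1|\le\begin{cases}C\varepsilon\delta^{-1/2}h^{1-p}&\text{in }N_{r_0},\\ C\varepsilon|\xi|^{p-1}&\text{elsewhere.}\end{cases} \tag{4.9}$$
By (3.1), the first part of $R$ acts only on the jump of a test function. Thus (3.4) becomes
$$\int_G\Sigma:\nabla\psi\,d\mu=(\rho_\varepsilon+O(\varepsilon))\,A(T_0)\cdot[\psi]+\int_GR_1:\nabla\psi\,d\mu . \tag{4.10}$$
We will use that $\rho_\varepsilon\simeq\int_{|x'|<1/2}\varepsilon h^{1-p}\delta^{-1}dx'\ge c\varepsilon$.

Take $\psi=w$. By (4.8) and (4.9),
$$\int_{N_{\sqrt\varepsilon}}|R_1||\eta|\,d\mu\le C\rho_\varepsilon(|[w]|+\varepsilon).$$
Outside $N_{\sqrt\varepsilon}$ we have $|R_1|\le\nu|\xi|^{p-1}$, where $\nu=C\varepsilon\delta^{-1/2}$ in $N_{r_0}$ and $\nu=C\varepsilon$ elsewhere. By (2.3), this region contributes at most
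$$\kappa\mathcal E(G)+C_\kappa\varepsilon^2\int_{|x'|<1/2}\delta^{-p}dx'\le\kappa\mathcal E(G)+C_\kappa\varepsilon\rho_\varepsilon .$$
So $\mathcal E(G)\le C\rho_\varepsilon(|[w]|+\varepsilon)$. On the other hand, (4.8) and Cauchy–Schwarz on vertical segments give $\mathcal E(G)\ge c|[w]|^2$. Hence
$$|T-T_0|\le C\rho_\varepsilon,\qquad\mathcal E(G)\le C\rho_\varepsilon^2 . \tag{4.11}$$

## 5. Linearization: Theorems 2(a) and 3

We treat two cases together.

- **Case A:** $\sigma\ge0$ and $p>2$. Put $s=\Theta$ and $U=G\setminus N_r$.
- **Case B:** $\sigma<0$ and $T_0\ne0$. Put $U=G$. Let $s=\rho_\varepsilon$ if $\sigma\ge-1$, and $s=\varepsilon$ otherwise.

In both cases $|[w]|\le Cs$ and $\mathcal E(U)\le Cs^2$.

Let $X_Q=\{\psi\in X:Q(\psi)<\infty\}$. If $p\ge2$, then $X_Q=X$, by Hölder's inequality and (3.2). Let $\mathcal H$ be the Hilbert completion of $(X_Q,Q)$ modulo null vectors, with inner product $Q(\cdot,\cdot)$.

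**Lemma 7.** *Every sequence $\varepsilon\to0$ has a subsequence along which $[w]/s\to S$ and*
$$s^{-1}\int_U\Sigma:\nabla\psi\,d\mu\to Q(W,\psi)\qquad\text{for all }\psi\in X_Q. \tag{5.1}$$
*Here $W\in\mathcal H$ is a weak limit of elements of $X_Q$ whose jumps tend to $S$.*

*Proof.* By (2.1), $\Sigma=\mathbb B_\varepsilon\eta$, where $\mathbb B_\varepsilon$ has eigenvalues $\simeq\varpi:=(|\xi|+|\eta|)^{p-2}$. We know that $\int_U\varpi|\eta/s|^2d\mu\le C$.

*The tip is negligible.* We claim that
$$\lim_{t\to0}\ \limsup_{\varepsilon\to0}\int_{U\cap N_t}\varpi|\nabla\zeta|^2d\mu=0. \tag{5.2}$$
In Case B, (4.8) bounds the integral by $C\int_{|x'|<t}h^{1-p}dx'$. In Case A, Hölder's inequality and (4.5) bound it by
$$C\int_{N_t}|Du_0|^{p-2}g^3dx+C\,\mathcal E(U)^{1-2/p}\ell^{2/p}.$$
Both bounds give (5.2). By Cauchy–Schwarz, it therefore suffices to pass to the limit on $G^t=G\setminus N_t$ for fixed $t$, and then let $t\to0$. On $G^t$ we have $J=1+O_t(\varepsilon)$ and $\nabla\psi=D\psi\,(\mathrm{Id}+O_t(\varepsilon))$.

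*The case $p\ge2$.* On $G^t$ we have $\eta\to0$ and $\xi\to Du_0$ in $L^p$. So $\mathbb B_\varepsilon\to\mathbb B$ in $L^{p/(p-2)}(G^t)$; for $p=2$ they coincide. Put $e_\varepsilon=|\mathbb B_\varepsilon-\mathbb B|+\varepsilon\varpi$, which is at most $C\varpi$ on $G^t$. Cauchy–Schwarz gives
$$s^{-1}\Big|\int_{G^t}\Sigma:\nabla\psi\,d\mu-\int_{G^t}\mathbb BDw:D\psi\,dx\Big|\le C_t\Big(\int_{G^t}e_\varepsilon|D\psi|^2dx\Big)^{1/2}\to0 .$$

Let $W_\varepsilon=\Pi_r(w/s)$ in Case A and $W_\varepsilon=\Pi_{\sqrt\varepsilon}(w/s)$ in Case B. We check that $Q(W_\varepsilon)\le C$. Outside $N_{\sqrt\varepsilon}$ we have $J\simeq1$, so the region where $w/s$ is unchanged is controlled by $\mathcal E(U)/s^2$. In Case A, (4.2) gives $|DW_\varepsilon|\le C/h$ on $N_{2r}$, where $\mathbb B$ decays exponentially. In Case B, use (4.8) and (3.3) on $N_{2\sqrt\varepsilon}\setminus N_{\sqrt\varepsilon}$, and $|[w]|\le Cs$ on $N_{\sqrt\varepsilon}$.

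Since $W_\varepsilon=w/s$ on $G^t$ for small $\varepsilon$, the left side of (5.1) is $Q(W_\varepsilon,\psi)+o(1)$. Take $W$ to be a weak limit of $W_\varepsilon$.

*The case $p<2$.* This occurs only in Case B. Hölder's inequality gives
$$\int_G|\eta|^pd\mu\le\mathcal E(G)^{p/2}\Big(\int_G(|\xi|+|\eta|)^pd\mu\Big)^{1-p/2}\le Cs^p .$$
Along a subsequence, $\eta\to0$ a.e., and $w/s\rightharpoonup W\in Y$ weakly in $W^{1,p}$ away from $0$, with $[W]=S$. Also $\eta/s\rightharpoonup DW$ in $L^p(G^t)$.

For each $M$, $\min\{\varpi,M\}\to\min\{|Du_0|^{p-2},M\}$ boundedly a.e. Weak lower semicontinuity, followed by $M\to\infty$ and $t\to0$, gives $Q(W)<\infty$. By (3.3) and (4.8), $\Pi_tW\in X_Q$ and $Q(\Pi_tW-W)\to0$. Thus $W\in\mathcal H$ is a limit of the required kind.

Fix $\psi\in X_Q$ and let $Z_M=G^t\cap\{|Du_0|\ge1/M,\ |D\psi|\le M\}$. On $Z_M$, $J\mathbb B_\varepsilon\nabla\psi\to\mathbb BD\psi$ boundedly a.e., so the integral over $Z_M$ converges as required. Since $\varpi\le C|Du_0|^{p-2}$ on $G^t$, the rest of $G^t$ contributes at most
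$$C\Big(\int_{G^t\setminus Z_M}\mathbb BD\psi:D\psi\,dx\Big)^{1/2}.$$
This tends to $0$ as $M\to\infty$, because $Q(\psi)<\infty$ and $D\psi=0$ a.e. on $\{Du_0=0\}$. ∎

**Proof of Theorem 2(a).** By (4.7), we may also assume that $(\mathcal F-a_\varepsilon A(T))/\Theta\to\mathcal G$ along the subsequence. A fixed $\psi\in X$ equals $\psi^\flat$ on $N_r$ for small $\varepsilon$. So (3.4), (3.6), (4.3) and (4.5) give
$$\int_U\Sigma:\nabla\psi\,d\mu=(\mathcal F-a_\varepsilon A(T))\cdot[\psi]+O(\omega+\Theta^{p-1}\ell).$$
The error is $o(\Theta)$. Hence $Q(W,\psi)=\mathcal G\cdot[\psi]$.

Let $\mathcal H_0$ be the closure of the elements of $X$ with zero jump, and let $\mathsf P$ be the orthogonal projection onto $\mathcal H_0^\perp$. By the definition of $\Lambda$,
$$\Lambda S\cdot S'=Q\big(\mathsf P(S\zeta),\mathsf P(S'\zeta)\big).$$
We have $W\perp\mathcal H_0$, and $W-S\zeta\in\mathcal H_0$ by Lemma 7. So $W=\mathsf P(S\zeta)$, and testing with $S'\zeta$ gives $\mathcal G=\Lambda S$. Every sequence has such a subsequence, which proves the expansion.

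Finally, $\mathbb BDu_0=(p-1)A(Du_0)$. Hence (3.5) and Cauchy–Schwarz give $(p-1)(\mathcal F\cdot[\psi])^2\le\|Du_0\|_p^p\,Q(\psi)$, which is the lower bound on $\Lambda$. ∎

**Proof of Theorem 3.** By (3.3) and (4.8), the jump extends to a bounded linear map on $\mathcal H$. So $S=[W]$ in Lemma 7. For $b\in\mathbb R^m$, let $W^b$ be the Riesz representative of $\psi\mapsto b\cdot[\psi]$. The definition of $\mathcal L$ gives $\mathcal Lb=[W^b]$.

Let $\sigma\ge-1$, so that $\varepsilon=o(\rho_\varepsilon)$. For $\psi\in X$ and small $t$, (4.9) gives
$$\int_G|R_1||\nabla\psi|\,d\mu\le C(t+\sqrt\varepsilon)\rho_\varepsilon+C_t\varepsilon .$$
This integral is therefore $o(\rho_\varepsilon)$. By (4.10), $Q(W,\psi)=A(T_0)\cdot[\psi]$, so $S=\mathcal LA(T_0)$.

Let $\sigma<-1$. Then $R/\varepsilon$ converges pointwise to
$$\dot R=(A(Du_0)D\zeta)\otimes e_n-\partial_n\zeta\,A(Du_0)+\mathbb B(\partial_nu_0\otimes D\zeta),$$
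with $\dot R=0$ where $Du_0=0$. Near the origin, (3.6) gives $J|R||\nabla\zeta|/\varepsilon\le Ch^{-p-1}$, which is integrable over $N$ because $2p<n-1$. Dominated convergence in (3.4) yields
$$Q(W,\psi)=\int_G\dot R:D\psi\,dx\qquad(\psi\in X_Q). \tag{5.3}$$
This determines $W$, so $(T_\varepsilon-T_0)/\varepsilon\to[W]$.

The matrix $\mathcal L$ is positive definite if every vector is the jump of an element of $X_Q$. This holds for $p\ge2$, since $X_Q=X$.

For $m=1$ and $p<2$, take $\psi=\Pi_t(\chi f(u_0))$. Here $f$ is smooth with bounded derivative and separates the two values $u_0|_{D_i}$, and $\chi\in C_c^\infty(\Omega)$ equals $1$ outside a thin collar of $\partial\Omega$. Then $[\psi]\ne0$. Moreover $Q(\psi)<\infty$, provided $|Du_0|\ge c>0$ wherever $f(u_0)D\chi\ne0$.

In case 2, the critical points of $u_0$ are isolated [14]. We can therefore support $D\chi$ near a level set of $\operatorname{dist}(\cdot,\partial\Omega)$ that avoids them. In case 3, support $f$ near the noncritical value and take the collar thin, using that $u_0$ is $C^1$ up to $\partial\Omega$ [9]. ∎

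## 6. The plane: Theorem 2(c)

We first find the exact decay rate of $Du_0$ in a cusp. The proof uses the quasiregularity of the complex gradient, due to Bojarski–Iwaniec and Manfredi [14]. It also uses the elliptic equation for $\ln|Du_0|$, an idea I know from Alessandrini [15]. For the related problem in sectors, see [16].

**Lemma 8.** *Let $n=2$, $m=1$ and $T_0=0$. Suppose $G$ is connected and $u_0$ is nonconstant. Then there are positive integers $j_\pm$ such that, uniformly across $N$,*
$$\lim_{x_1\to0^\pm}|x_1|\ln|Du_0(x)|=-\lambda_\pm,\qquad\lambda_\pm=\frac{\pi p\,j_\pm}{(p-1)H}.$$

*Proof.* It suffices to treat $V=N\cap\{x_1>0\}$.

*Step 1: there are no critical points near the tip.* The function $f=\partial_1u_0-i\partial_2u_0$ is quasiregular in $G$ [14], so it does not vanish identically in $V$. It is continuous on $\overline V$ by (R) and (3.2). The Stoilow factorization and Carathéodory's theorem give $f=F\circ\chi$. Here $\chi$ is a homeomorphism of $\overline V$ onto the closed unit disc, and $F$ is bounded and holomorphic in the disc.

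Choose a continuous $\tau:\partial V\to(-\frac\pi2,\frac\pi2)$ equal to $\arctan h_i'$ on the graph of $h_i$. Since $u_0$ is constant on the graphs, $\operatorname{Re}(fe^{i\tau})=0$ there.

Let $\Psi$ be holomorphic in the disc, with $\operatorname{Im}\Psi$ the harmonic extension of $\tau\circ\chi^{-1}$. Then $|e^\Psi|\le C\operatorname{Re}e^\Psi$, so $Fe^\Psi$ lies in the Hardy space $H^1$. Its boundary values are purely imaginary a.e. on an arc around $\chi(0)$. By Schwarz reflection it extends holomorphically across that arc. Hence it has finite order at $\chi(0)$. At nearby points of the closed disc other than $\chi(0)$, it is nonzero and has a bounded continuous argument.

Consequently, near the tip,
$$Du_0=e^y\mathbf n,\qquad\mathbf n=(\cos\vartheta,\sin\vartheta),$$
where $y$ and $\vartheta$ are smooth inside $V$, and $\vartheta$ is bounded and continuous up to the two graphs. On the graph of $h_i$, the function $\vartheta-\arctan h_i'$ is a constant in $\frac\pi2+\pi\mathbb Z$.

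*Step 2: $y$ has bounded oscillation across the cusp.* Let $\mathbf t=(-\sin\vartheta,\cos\vartheta)$. The equations $\operatorname{curl}Du_0=0$ and $\Delta_pu_0=0$ say that
$$Dy=(\mathbf n\cdot D\vartheta)\,\mathbf t-\frac{\mathbf t\cdot D\vartheta}{p-1}\,\mathbf n . \tag{6.1}$$
Thus $y$ and $\vartheta$ solve uniformly elliptic equations in divergence form, and $|Dy|\simeq|D\vartheta|$.

Rescale the cell $V\cap\{|x_1-t|<h(t)\}$ to unit size. The De Giorgi–Nash boundary estimate bounds a Hölder norm of $\vartheta$ on the middle half of the cell, uniformly in $t$. On interior balls, local boundedness and Caccioppoli's inequality give
$$\operatorname{osc}_{B_{\varrho/2}}y\le C\|Dy\|_{L^2(B_{3\varrho/4})}\le C\operatorname{osc}_{B_\varrho}\vartheta\le C\varrho^\alpha.$$
Sum this over chains of balls shrinking geometrically towards the graphs. It follows that $y$ is continuous up to the graphs and has uniformly bounded oscillation on vertical segments.

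*Step 3: a conservation law.* The first component of (6.1) is $\partial_1\tilde y+\partial_2\mathcal P(\vartheta)=0$, where
$$\tilde y=y-\frac{2-p}{2(p-1)}\sin^2\vartheta,\qquad \mathcal P'(\vartheta)=\sin^2\vartheta+\frac{\cos^2\vartheta}{p-1}.$$
Let $\bar y(t)$ be the mean of $\tilde y$ on the segment $x_1=t$. Denote by the subscript $i$ the values on the graph of $h_i$. Integrating across the cusp gives
$$h\bar y'=(\tilde y_1-\bar y)h_1'-(\tilde y_2-\bar y)h_2'+\mathcal P(\vartheta_2)-\mathcal P(\vartheta_1).$$
The first two terms are $O(t)$ by Step 2. By Step 1, $\vartheta_2-\vartheta_1\to j\pi$ for some integer $j$. Since $\mathcal P'$ is $\pi$-periodic with mean $p/(2(p-1))$, the right side tends to $j\pi p/(2(p-1))$.

As $h\sim Ht^2/2$, we obtain $t\bar y(t)\to-j\pi p/((p-1)H)$. The decay in (3.2) forces $j\ge1$, and Step 2 gives the uniformity. ∎

**Proof of Theorem 2(c).** Put $r_\pm=\lambda_\pm/L$ and fix $\theta\in(0,\frac14)$. We apply Lemma 6 with
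$$I'=\big(-(1-2\theta)r_-,\ (1-2\theta)r_+\big).$$

First we verify (4.2). By Lemma 8, $|\xi|\le C\Theta$ for $-(1-\theta)r_-<x_1<(1-\theta)r_+$, once $\varepsilon$ is small. We already know (4.2) on $N_{2r}$.

At a point of $I\setminus N_{2r}$ we have $\sqrt\delta\simeq1/L$. If the width parameter in the local form of Theorem 1 is small enough, the corresponding slab lies in $\{r<\pm x_1<(1-\theta)r_\pm\}$. On that slab, (2.3) and (4.6) give $\int|\xi+\eta|^pd\mu\le C\Theta^p\ell$. Theorem 1 yields
$$|\xi+\eta-T\otimes\nabla\zeta|\le C_\theta\Theta\big(1+e^{-c_\theta L}\ell^{1/p}\big)\le C_\theta\Theta .$$
So (4.2) holds, with $C_0$ depending on $\theta$.

Next we estimate $\mathcal Z$. By Lemma 8, choose $t_\theta>0$ such that $|x_1|\ln|Du_0|\ge-(1+\frac\theta2)\lambda_\pm$ for $0<\pm x_1<t_\theta$. Split $U$ into three parts.

- Where $(1-2\theta)r_\pm\le\pm x_1\le(1+\theta)r_\pm$, the bound $\phi_a(t)\le t^p$ gives a contribution of at most $C\theta\Theta^p\ell$.
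- Where $(1+\theta)r_\pm<\pm x_1<t_\theta$, we have $|\xi|\ge c\Theta^{1-\theta'}$ for some $\theta'>0$. The bound $\phi_a(t)\le a^{p-2}t^2$ gives at most $C\Theta^{p+\theta'(2-p)}L^4=o(\Theta^p)$.
- The rest of $U$ contributes at most $C_\theta\Theta^p$.

Since $\ell\to\infty$ and $\omega\simeq\Theta^{p-1}$, (4.4) gives
$$|\mathcal F-a(I)A(T)|\le(C\theta+o(1))\Theta^{p-1}\ell,$$
with $C$ independent of $\theta$. Direct integration, using $h\sim Hx_1^2/2$, gives $|a_\varepsilon-a(I)-\gamma\ell|\le(C\theta+o(1))\ell$. Since $\theta$ is arbitrary,
$$\mathcal F=(a_\varepsilon-\gamma\ell)A(T)+o(\ell/a_\varepsilon).$$
By part (b), $A(T)=(\mathcal F+o(1))/a_\varepsilon$, and the claim follows. ∎

## 7. Proof of Theorem 4

Taking $\psi=w$ in (3.4) and using (3.7), we get $\mathcal E(G)\le C\varepsilon^2$.

If $p\le2$, then $\phi_{|\xi|}\ge\phi_C$ in $N$, because $\xi$ is bounded there. Jensen's inequality on the vertical segments of $N\setminus N_{1/4}$ gives $|T|^2\le C\varepsilon^2$.

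If $p>2$, then $a_\varepsilon|T|^p\le\int_N|\eta|^pd\mu\le C\varepsilon^2$. For $n\le3$ we have $\sigma>0$ and $2+\sigma\ge p$, so $|T|\le C\varepsilon$.

It remains to treat $m=1$, $p>2$. Subtract a constant so that $u_0=0$ on $D_1\cup D_2$, and write $U_i=u_\varepsilon|_{D_i^\varepsilon}$. After a change of sign, suppose that $T\ge M\varepsilon$, where $M$ is a large constant. We derive a contradiction for small $\varepsilon$.

By (R) and Theorem 1, in a fixed neighbourhood of the inclusions we have $|Du_0|\le C$ and $|Du_\varepsilon|\le C+C\mathbf 1_{N^\varepsilon}T/\delta$. Integration over vertical segments of length $\varepsilon/2$ gives
$$|u_0|\le C\varepsilon\ \text{ on }D_i^\varepsilon,\qquad|u_\varepsilon-U_i|\le C\varepsilon+CT\varepsilon/|x|^2\ \text{ on }D_i .$$
Let
$$f(t)=\min\{\max\{t,U_2+T/4\},U_1-T/4\},\qquad\psi=f(u_\varepsilon-u_0)-f(0)\in W_0^{1,p}(\Omega).$$
If $M$ is large, $\psi$ equals a constant $\psi_i$ on $D_i^\varepsilon\cup(D_i\setminus B_{M\sqrt\varepsilon})$, and $\psi_1-\psi_2=T/2$. In particular, $\int_\Omega A(Du_\varepsilon)\cdot D\psi=0$.

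Take a cutoff $\chi$ equal to $1$ on $B_{M\sqrt\varepsilon}$ and supported in $B_{2M\sqrt\varepsilon}$. Then
$$\tilde\psi=(1-\chi)\psi+\chi\big(\tfrac12(\psi_1+\psi_2)+\tfrac T2\zeta\big)\in X,$$
so $\int_G A(Du_0)\cdot D\tilde\psi=0$ by (3.5). On $G\cap B_{2M\sqrt\varepsilon}$ we have $|D(\psi-\tilde\psi)|\le C/h$ and $|Du_0|\le Ce^{-c/|x'|}$. Hence $|\int_\Omega A(Du_0)\cdot D\psi|\le Ce^{-c_M/\sqrt\varepsilon}$.

Almost everywhere, $D\psi$ equals either $0$ or $Du_\varepsilon-Du_0$. Therefore
$$a_\varepsilon(T/2)^p\le\int_\Omega|D\psi|^p\le C\int_\Omega\big(A(Du_\varepsilon)-A(Du_0)\big)\cdot D\psi\le Ce^{-c_M/\sqrt\varepsilon}.$$
This contradicts $T\ge M\varepsilon$ for small $\varepsilon$.

Whenever $|T|\le C\varepsilon$, the gradient bound follows from Theorem 1. ∎

## 8. The neck integrals and Corollary 5

Let $q_2(x')=\frac12Hx'\cdot x'$. The formula $x^{1-p}=\Gamma(p-1)^{-1}\int_0^\infty t^{p-2}e^{-tx}dt$ and a Gaussian integration give
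$$\int_{\mathbb R^{n-1}}(1+q_2)^{1-p}dx'=k\Gamma(\sigma)\quad(\sigma>0),$$
$$\int_{\mathbb R^{n-1}}\big(q_2^{1-p}-(1+q_2)^{1-p}\big)dx'=k|\Gamma(\sigma)|\quad(-1<\sigma<0).$$
Scaling $x'$ by $\sqrt\varepsilon$ and using dominated convergence gives the asymptotics of $a_\varepsilon$ and $\rho_\varepsilon$ in these ranges.

For $\sigma=0$ and $\sigma=-1$, put
$$\mathcal I=\int_{\sqrt\varepsilon<|x'|<1/2}h^{-(n-1)/2}dx'\sim\frac{(2\pi)^{(n-1)/2}}{\sqrt{\det H}\,\Gamma(\frac{n-1}2)}|\ln\varepsilon| .$$
Then $a_\varepsilon=\mathcal I+O(1)$ if $\sigma=0$, and $\rho_\varepsilon=(p-1)\varepsilon\,\mathcal I+O(\varepsilon)$ if $\sigma=-1$. If $\sigma<-1$, then $\rho_\varepsilon/\varepsilon\to(p-1)\int_{|x'|<1/2}h^{-p}dx'<\infty$. This proves the formulas of Section 1.1.

Now let $\sigma\ge0$ and $h=q_2+q_3+O(|x'|^4)$, with $q_3$ a homogeneous cubic. Taylor's formula gives
$$\delta^{1-p}=(\varepsilon+q_2)^{1-p}+(1-p)(\varepsilon+q_2)^{-p}q_3+O(\delta^{2-p}).$$
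The middle term is odd, so $a_\varepsilon=K^{-1}\Theta^{1-p}(1+O(\omega))$. For $m=1$ and $\mathcal F\neq0$, it follows that
$$a_\varepsilon A(T_\varepsilon)=\mathcal F\,(1+f_0/t_*)^{p-1}(1+O(\omega)).$$
By (4.1), $\omega$ is negligible compared with the corrections in Theorem 2(a) and (c). Solving for $f_0$ gives the first three rows of Corollary 5. In the third row we use $K\gamma=2$ and $\ell\sim\ln\ln\ln(1/\varepsilon)$. The last two rows are Theorem 3. ∎
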